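\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{step}{Step}

\title{Limit equilibrium payoffs of stochastic games\\ without full dimensionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the perfect public equilibrium payoffs of patient players in finite
irreducible stochastic games without assuming that the limit set has an interior
point. The limit is computed by scoring welfare weights in rounds, each round
confining incentive transfers to the subspace left by the previous one. The
characterization holds for almost every finite stochastic game with public
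monitoring. Under perfect monitoring, and for a wider class of monitoring
structures, it holds for every payoff function once generic state-dependent
constants are added. An example shows that this qualification cannot be removed.
\end{abstract}

\section{Introduction}

A basic question about a dynamic game is which payoffs patient players can sustain.
For repeated games with public monitoring the answer is complete. Fudenberg and
Levine (1994) attach to each vector of welfare weights a \emph{score}, the highest
welfare that can be enforced by transfers that never raise welfare. The scores
define a convex set $H$. If $H$ has an interior point, it is the limit of the
perfect public equilibrium (PPE) payoffs as the discount factor $\delta$ tends to
one. If it does not, Fudenberg, Levine, and Takahashi (2007) confine continuation
payoffs to the affine hull of $H$ and score again. Finitely many repetitions give
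the limit in every finite repeated game. Their result covers the perfect-monitoring
games with dimension-deficient payoffs studied by Abreu, Dutta, and Smith (1994) and
Wen (1994).

For stochastic games, only the first half of this answer has been available.
H\"orner, Sugaya, Takahashi, and Vieille (2011) define the analogue of $H$ for
irreducible games. They show that it bounds the limit payoffs, and that it equals
the limit when it has an interior point. The folk theorems of Dutta (1995) and
Fudenberg and Yamamoto (2011) also rely on dimensionality conditions. Without an
interior point, $H$ can be far too large. Suppose two players with identical payoffs
take turns, at random, deciding whether to work. Working yields $1$ to both and
shirking yields $0$. As in Lagunoff and Matsui (1997), the only equilibrium payoff
is $1$. Yet $H$ contains $1/2$, which each player receives when only one of them
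works.

The obvious remedy is to score again within the affine hull of $H$. But the reason
this works in repeated games is lost. There, $H$ contains the equilibrium payoffs
for every $\delta$, so if $H$ lies in a hyperplane, they do too. In a stochastic
game, equilibrium payoffs can leave $H$ by a distance of order $1-\delta$. The gain
from a one-period deviation has the same order, so a direction that vanishes in the
limit can still supply incentives. Indeed, Section~\ref{s:example} exhibits two
irreducible games that have the same scores in every round but different limiting
behavior.

We show that such failures are exceptional. Repeated scoring defines a set $Q$ in
every irreducible game. Theorem~\ref{t:noise} starts from arbitrary transitions and
signals and adds a small probability that the public outcome is drawn at random. For
almost every such probability and almost every payoff function, the PPE payoffs
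converge to $Q$. In particular, they converge in almost every finite stochastic game
with public monitoring. No rank or dimensionality condition is imposed. To our
knowledge, even the existence of the limit was not known in this generality. It
contrasts with the examples of Renault and Ziliotto (2020), in which states are
absorbing and convergence fails robustly to perturbations of the payoffs.

Perturbing all payoffs erases features of economic interest, such as common or
opposed interests, and noise erases perfect monitoring. Theorem~\ref{t:affine}
preserves both. It applies to every irreducible game with perfect monitoring, and to
a class of games with imperfect monitoring. It allows any payoff function and
perturbs only a constant in each state, while keeping all linear relations among the
players' payoffs. If transitions do not depend on actions, no perturbation is
needed. With one state, we recover the theorem of Fudenberg, Levine, and Takahashi
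(2007) for long-run players.

The argument rests on treating impatience as a change in payoffs. A stationary
equilibrium of the discounted game solves the undiscounted equilibrium equations of
a nearby game, which differs by a constant of order $1-\delta$ in each state. We
show that the discounted equilibrium payoffs lie \emph{exactly} in a translate of
the subspace computed for that nearby game. The subspace is reached by a finite
sequence of welfare weights, each applied to what the earlier ones leave. This
device is the facial reduction of Borwein and Wolkowicz (1981), and Che, Kim,
Kojima, and Ryan (2024) use such sequences to characterize Pareto optima. The main
difficulty here is that scores concern long-run averages, whereas the reduction must
hold state by state.

Section~\ref{s:setting} describes the model. Section~\ref{s:main} defines $Q$,
states the characterization, and explains its proof. Section~\ref{s:structured}
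treats games with structured payoffs and monitoring. Section~\ref{s:example} gives
the counterexample, and Section~\ref{s:conclusion} lists what remains open. The
theorems are proved in the appendix.

\section{Setting and preliminaries}\label{s:setting}

There is a set $I=\{1,\dots,n\}$ of players, and there are finite sets $S$ of
states, $A=\prod_i A_i$ of action profiles, and $Y$ of public signals. In state $s$,
the profile $a$ yields expected payoffs $u(s,a)\in\R^n$. A \emph{public outcome}
$z=(y,t)\in Z:=Y\times S$, consisting of a signal and the next state, is then drawn
with probability $p(z\mid s,a)$. We write $p(t\mid s,a)$ for the marginal on states.
The game $(u,p)$ is \emph{irreducible} if every pure stationary profile induces an
irreducible Markov chain on $S$. The same is then true of every mixed stationary
profile.

Players discount by $\delta\in(0,1)$, and payoffs are normalized by $1-\delta$. A
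PPE is a profile of possibly mixed strategies that depend only on the public history
and form a Nash equilibrium after every such history. There is no public
randomization. Let $E_\delta(s)$ be the set of PPE payoffs from state $s$. Limits of
sets are taken in the Hausdorff metric.

For $w:Z\to\R^n$, let $N(s,w)$ be the set of mixed Nash equilibrium payoff vectors
of the one-shot game
\[
a\mapsto u(s,a)+\sum_{z}p(z\mid s,a)\,w(z).
\]
The correspondence $N$ has nonempty values and a closed graph, and
$N(s,w+c)=N(s,w)+c$ for every constant $c\in\R^n$. A function on $S$ is regarded as
a function on $Z$ through the next state.

We say that $w$ \emph{generates} $v$ at $s$ if
$v/(1-\delta)\in N(s,\delta w/(1-\delta))$. A family of sets $(W(s))_{s\in S}$ is
\emph{self-generating} if each $v\in W(s)$ is generated at $s$ by some $w$ with
$w(y,t)\in W(t)$ for all $(y,t)$. We use two standard facts. First, the sets
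$E_\delta(s)$ are compact and self-generating, and they contain every bounded
self-generating family (Abreu, Pearce, and Stacchetti, 1990; Fudenberg, Levine, and
Maskin, 1994; H\"orner et al., 2011). Second, every finite discounted stochastic
game has a stationary equilibrium (Fink, 1964).

A set of parameters is \emph{negligible} if it lies in a closed semi-algebraic set
of lower dimension than the parameter space. A negligible set is nowhere dense and
has Lebesgue measure zero.

\section{Characterization of limit equilibrium payoffs}\label{s:main}

We begin with the undiscounted objects from which the limit is built. Throughout,
the game is irreducible.

\begin{definition}[Scheme]
A \emph{scheme} consists of a payoff $v\in\R^n$, relative values $h:S\to\R^n$, and
transfers $x_s:Z\to\R^n$ for $s\in S$, such that
\begin{equation}\label{e:scheme}
v+h(s)\in N(s,h+x_s)\qquad\text{for every } s\in S.
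\end{equation}
It is an \emph{$L$-scheme}, for a subspace $L\subset\R^n$, if all transfers take
values in $L$. It is \emph{stationary} if $x=0$, and we then denote it by $(v,h)$.
\end{definition}

Adding a constant to $h$ does not affect \eqref{e:scheme}. For a weight vector
$\lambda\in\R^n$, we write $\lambda\cdot x\le0$ when $\lambda\cdot x_s(z)\le0$ for
all $s$ and $z$. Define
\begin{align*}
k(\lambda,L)&:=\sup\{\lambda\cdot v : (v,h,x)\text{ is an $L$-scheme with }
\lambda\cdot x\le0\},\\
H(L)&:=\{v\in\R^n:\lambda\cdot v\le k(\lambda,L)\text{ for all }\lambda\in\R^n\}.
\end{align*}
The set $H(\R^n)$ is the one studied by H\"orner et al.\ (2011).\footnote{They work
with the total transfer $h(t)-h(s)+x_s(y,t)$ and require its weighted sum along
every cycle of states to be nonpositive. This is equivalent to the existence of a
function $h$ for which $\lambda\cdot x\le 0$.}
A stationary scheme exists (Lemma~\ref{l:discount}), and its payoff belongs to every
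$H(L)$. Averaging \eqref{e:scheme} under the invariant distribution of the actions
played gives $k(\lambda,L)\le\max_{s,a}\lambda\cdot u(s,a)$. So $H(L)$ is a nonempty
compact convex subset of the convex hull of the stage payoffs.

\begin{definition}[Sequential scoring]
Let $\varphi(L):=\spn(H(L)-H(L))$. Set $L^0:=\R^n$ and $L^{m+1}:=\varphi(L^m)$.
The \emph{terminal subspace} is $L^*:=L^n$, and the \emph{terminal set} is
$Q:=H(L^*)$.
\end{definition}

The map $\varphi$ is monotone, so the subspaces $L^m$ decrease and
$\varphi(L^*)=L^*$. Thus $Q$ has an interior point relative to a translate of $L^*$.

\begin{theorem}\label{t:noise}
Let $p$ be any outcome kernel, and let $q$ be a distribution on $Z$ that gives
positive probability to every state. Put
$p^\varepsilon:=(1-\varepsilon)p+\varepsilon q$. For all $(\varepsilon,u)$ outside a
negligible subset of $(0,1)\times\R^{S\times A\times I}$, the game
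$(u,p^\varepsilon)$ satisfies
\[
\lim_{\delta\to1}E_\delta(s)=Q\qquad\text{for every }s\in S.
\]
\end{theorem}

\begin{corollary}\label{c:generic}
Fix $I$, $S$, $A$, and $Y$. Outside a negligible set of pairs $(u,p)$, the game is
irreducible and $E_\delta(s)\to Q$ for every $s$.
\end{corollary}

\begin{proof}
See Appendix~\ref{a:noise} for both results.
\end{proof}

Each round asks which payoffs can be enforced when rewards and punishments may move
only in the directions that remain available. Discarding a direction weakens
incentives, which may in turn eliminate further directions. The theorem says that,
generically, nothing is lost by ignoring the discarded directions altogether. The
set $Q$ is semi-algebraic, so it can be computed from algebraic data by quantifier
elimination.

The proof has three parts. The first concerns weights. If $H(L)$ has lower dimension
than $L$, there are weight vectors $\lambda_1,\dots,\lambda_J$, summing to zero,
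whose scores are all attained by a stationary scheme. We need the stronger statement
that \emph{in each state separately} no enforceable play improves on that scheme for
any $\lambda_j$. Irreducibility alone does not give this. A gain available in one
state may be unusable elsewhere, because it distorts the incentives to reach that
state. We show that such unusable gains force a certain matrix to have an eigenvalue
determined by $\varepsilon$. This can happen only at exceptional noise levels.

The second part concerns discounting. Let $V_\delta(s)$ be the payoffs of a
stationary equilibrium, fix a state $s_0$, and let
$b_\delta(s):=V_\delta(s_0)-V_\delta(s)$. The statewise inequalities, applied to the
payoffs $u+b_\delta$, yield
\[
E_\delta(s)\subset V_\delta(s)+L^*(u+b_\delta).
\]
This inclusion has no error term, and so it leaves no hidden source of incentives.

The third part constructs equilibria inside these affine spaces, which move with
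$\delta$. It requires the schemes and the terminal set to vary continuously as
$b_\delta\to0$. They do so outside a negligible set, by the kind of semi-algebraic
argument used in Blume and Zame (1994).

\section{Games with structured payoffs and monitoring}\label{s:structured}

Noise serves only to pass from long-run averages to individual states. It is
unnecessary if players can be rewarded for reaching a set of states without changing
their incentives.

\begin{definition}[Affine irreducibility]
The kernel $p$ is \emph{affinely irreducible} if, for every nonempty proper subset
$T\subset S$, there are a state $s\notin T$ and a function $\xi:Z\to\R$ such that
\[
\xi(y,t)\le0\ \text{ whenever }t\notin T,\qquad
\sum_z p(z\mid s,a)\,\xi(z)=1\ \text{ for every }a\in A.
\]
\end{definition}

Affine irreducibility implies irreducibility.\footnote{By Farkas' lemma, it says
that the chain remains irreducible when, in each state, the outcome distributions of
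the action profiles are combined with weights that sum to one but may be negative,
provided that the result is a probability distribution.}
It holds whenever the signal drives the state, in the following sense:
$p(y,t\mid s,a)=\pi(y\mid s,a)\,r(t\mid s,y)$, and the chain $r(t\mid s,y(s))$ is
irreducible for every selection $s\mapsto y(s)$. In that case, for each $T$ some
$s\notin T$ has $r(T\mid s,y)>0$ for all $y$, and we may take
$\xi(y,t)=1_T(t)/r(T\mid s,y)$. Irreducible games with perfect monitoring are the
special case $y=a$.

For $b:S\to\R^n$, let $u+b$ denote the payoff function $u(s,a)+b(s)$.

\begin{theorem}\label{t:affine}
Let $p$ be affinely irreducible, let $u$ be any payoff function, and let
$M\subset\R^n$ be any subspace containing all the vectors $u(s,a)$. For all $b$
outside a negligible subset of $M^S$, the game $(u+b,p)$ satisfies
$E_\delta(s)\to Q$ for every $s$.
\end{theorem}
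\begin{proof}
See Appendix~\ref{a:affine}.
\end{proof}

By choosing $M$, we can keep any group of players identical in their interests and
any pair exactly opposed. With perfect monitoring, $E_\delta(s)$ is the set of
subgame-perfect equilibrium payoffs. The theorem then gives its limit without a
full-dimensional feasible set, and without a strictly individually rational payoff.

\begin{corollary}\label{c:exogenous}
Suppose that $p(t\mid s,a)$ does not depend on $a$ and defines an irreducible chain.
Then $E_\delta(s)\to Q$ for every $s$ and every payoff function.
\end{corollary}
\begin{proof}
Write $P$ for the transition matrix. Given $T$, choose $s\notin T$ with
$P(T\mid s)>0$. The function $\xi=1_T/P(T\mid s)$ shows that $p$ is affinely
irreducible. Take $b$ for which Theorem~\ref{t:affine} applies. Let $\bar b$ be its
average under the invariant distribution, and let $h_b$ solve
$\bar b+h_b=b+Ph_b$. Then $(v,h,x)$ is a scheme for $u$ if and only if
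$(v+\bar b,h+h_b,x)$ is a scheme for $u+b$. So adding $b$ translates $Q$ by
$\bar b$. It translates $E_\delta(s)$ by the expected discounted average of $b$,
which tends to $\bar b$. Convergence for $u+b$ therefore implies convergence for $u$.
\end{proof}

\section{The role of genericity}\label{s:example}

When transitions depend on actions, the exceptional set in Theorem~\ref{t:affine}
need not be empty. To see this, we add an interest-free loan to the game from the
introduction.

There are three players, monitoring is perfect, and a state is a pair
$(j,\omega)\in\{1,2\}\times\{0,1\}$. Players 1 and 2 choose to work or shirk, but
only the choice of the \emph{mover} $j$ counts. Both receive $1$ if the mover works
and $0$ otherwise. Player 3 always receives $0$ and names an element of $\{0,1\}$.
The next value $\omega'$ equals that element with probability $3/4$, and the next
mover is chosen by an independent fair coin. In addition, player 2 pays player 1 the
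amount $c(\omega'-\omega)$. Call this game $\Gamma_c$. It is affinely irreducible.

\begin{proposition}\label{p:example}
The scores $k(\lambda,L)$ of $\Gamma_c$ do not depend on $c$, and $Q=\{(1,1,0)\}$.
In $\Gamma_0$, we have $E_\delta(s)=Q$ for all $\delta$ and $s$. In $\Gamma_4$, the
sets $E_\delta(s)$ contain points converging to $(1/2,1/2,0)$.
\end{proposition}
\begin{proof}
The triple $(v,h,x)$ is a scheme for $\Gamma_0$ if and only if
$(v,h-c\,\omega\,(1,-1,0),x)$ is a scheme for $\Gamma_c$. So the scores coincide.

In $\Gamma_0$, the stage payoffs lie on the segment from $0$ to $(1,1,0)$. Hence
$L^*\subset M:=\spn\{(1,1,0)\}$. Consider an $M$-scheme whose transfers to player 1
are nonnegative. Subtract the equations \eqref{e:scheme} of players 1 and 2. By
irreducibility, $v_1=v_2$ and $h_1-h_2$ is constant. At a state minimizing $h_1$,
and hence $h_2$, the mover $j$ can work, so $v_j+h_j(s)\ge1+\min h_j$. Thus
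$v_1\ge1$, which gives $Q=\{(1,1,0)\}$. Likewise, if $m$ is the lowest common
equilibrium payoff over all states, then $m\ge(1-\delta)+\delta m$. So
$E_\delta(s)=Q$.

In $\Gamma_4$, consider two regimes. In regime $i\in\{1,2\}$, player $i$ works and
the other player shirks. Player 3 names $0$ in regime 1 and $1$ in regime 2. If the
player who should shirk works as the mover, play switches to that player's regime.
All other deviations are ignored. The only deviation that could be profitable is
therefore working in place of shirking. In unnormalized terms it gains $1$, and it
leaves the expected future common payoff unchanged. Player 1's discounted receipts
from the loan are
\[
4\sum_{\tau\ge0}\delta^\tau(\omega_{\tau+1}-\omega_\tau)
=-4\omega_0+4(1-\delta)\sum_{\tau\ge0}\delta^\tau\omega_{\tau+1}.
\]
A switch of regime moves the mean of $\omega_{\tau+1}$ by $1/2$ against the deviator
for every $\tau\ge1$. This costs the deviator $2\delta$. The profile is therefore an
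equilibrium when $\delta\ge1/2$, and its normalized payoff tends to $(1/2,1/2,0)$.
\end{proof}

The loan has no effect on long-run average payoffs, yet it allows the two players to
be punished separately. No rule that depends only on the scores can give the limit
in both $\Gamma_0$ and $\Gamma_4$. The example also confirms the claim in the
introduction: the upper bound of H\"orner et al.\ (2011), applied to $\Gamma_4$,
shows that $H(\R^3)$ contains $(1/2,1/2,0)$ in both games.

\section{Conclusion}\label{s:conclusion}

For generic games, the limit of the equilibrium payoffs exists and is found by
sequential scoring, whatever its dimension. The extension from repeated to
stochastic games is thus valid generically, although it fails for some games.

Two questions are left open. First, we do not know whether noise is needed in
Theorem~\ref{t:noise}. The conclusion may hold for every irreducible kernel and
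almost every payoff function, but without noise we have proved this only for
affinely irreducible kernels. Second, our results do not describe the exceptional
games. Proposition~\ref{p:example} shows that any description of them must account
for differences in payoffs of order $1-\delta$.

\appendix
\section{Appendix: Preliminaries}

We use the following facts about semi-algebraic sets; see Bochnak, Coste, and Roy
(1998) and van den Dries (1998).
\begin{itemize}
\item A set defined by a first-order formula over the real field is semi-algebraic.
Subspaces may be quantified over by means of their projection matrices.
\item Dimension does not increase under closure or semi-algebraic maps. A countable
semi-algebraic set is finite, and a set with finite fibers over a base has at most
the dimension of the base. A semi-algebraic null set is negligible.
\item A semi-algebraic correspondence with nonempty values has a semi-algebraic
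selection. A semi-algebraic map on a Euclidean space is $C^1$ on an open dense set.
\item (Hardt, 1980.) If $X\subset\Omega\times\R^m$ and $\Omega$ are semi-algebraic,
then $\Omega$ has a finite semi-algebraic partition such that, over each piece
$\Omega'$, the set $X$ is homeomorphic to a product $\Omega'\times F$ by a map that
preserves the first coordinate.
\end{itemize}

\subsection{Discounting as a perturbation}

\begin{lemma}\label{l:osc}
For each irreducible $p$ there is a constant $C_p$ with the following property. If
$c\ge0$ and $\theta:S\to\R$ satisfies
$\theta(s)\le c+\max_a\sum_tp(t\mid s,a)\theta(t)$ for all $s$, then
$\max\theta-\min\theta\le C_pc$.
\end{lemma}
\begin{proof}
Choose a maximizing profile in each state. Start the resulting chain at a maximizer
of $\theta$, and iterate the inequality until it hits a minimizer. We may take for
$C_p$ the largest expected hitting time under a pure stationary profile.
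\end{proof}

Let $|\lambda|=1$, and let $V_\delta$ be the payoffs of a stationary equilibrium.
The functions $\lambda\cdot V_\delta(s)$ and
$\max\{\lambda\cdot v:v\in E_\delta(s)\}$ satisfy the hypothesis of
Lemma~\ref{l:osc} with $c=2(1-\delta)\max|u|$. Hence
\begin{equation}\label{e:osc}
\text{both functions vary across states by }O(1-\delta),\text{ uniformly in }\lambda.
\end{equation}

Given a stationary scheme $(v^0,h^0)$, we measure one-shot payoffs relative to it by
\[
D(s,x):=N(s,h^0+x)-v^0-h^0(s),\qquad x:Z\to\R^n.
\]
Then $0\in D(s,0)$, and $D(s,x+c)=D(s,x)+c$ for constant $c$. A triple
$(v^0+\gamma,h^0+\eta,x)$ is a scheme if and only if
\begin{equation}\label{e:rel}
\gamma+\eta(s)\in D(s,\eta+x_s)\qquad\text{for every }s.
\end{equation}

\begin{lemma}\label{l:discount}
Fix $s_0\in S$, and set $v_\delta:=V_\delta(s_0)$, $b_\delta:=v_\delta-V_\delta$,
and $h_\delta:=-\delta b_\delta/(1-\delta)$. Then $b_\delta=O(1-\delta)$, and
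$(v_\delta,h_\delta)$ is a bounded family of stationary schemes for the payoffs
$u+b_\delta$. Let $D_\delta$ be the associated correspondence. In the
$\delta$-discounted game with payoffs $u$, the function $V_\delta+w$ generates
$V_\delta(s)+w_0$ at $s$ if and only if
\begin{equation}\label{e:gen}
\frac{w_0}{1-\delta}\in D_\delta\Big(s,\frac{\delta w}{1-\delta}\Big).
\end{equation}
Moreover, $u$ itself has a stationary scheme.
\end{lemma}
\begin{proof}
The bounds follow from \eqref{e:osc}. Let $N$ refer to the payoffs $u$. Subtracting
the constant $\delta v_\delta/(1-\delta)$ from the definition of generation turns it
into
\[
V_\delta(s)+h_\delta(s)+\frac{w_0}{1-\delta}
\in N\Big(s,h_\delta+\frac{\delta w}{1-\delta}\Big).
\]
This holds for $w=0$ and $w_0=0$. Adding $b_\delta(s)$ to both sides shows that
$(v_\delta,h_\delta)$ is a stationary scheme for $u+b_\delta$, and it also gives
\eqref{e:gen}. Any limit point of $(v_\delta,h_\delta)$ as $\delta\to1$ is a
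stationary scheme for $u$.
\end{proof}

\subsection{Reductions}

Fix a stationary scheme $(v^0,h^0)$.

\begin{definition}
A \emph{reduction} is a sequence of subspaces
$\R^n=K_0\supsetneq\dots\supsetneq K_R$, with $R\ge0$, together with lists
$\Lambda_0,\dots,\Lambda_{R-1}$. Each $\Lambda_r$ consists of at most $n+1$ nonzero
vectors in $K_r$ that sum to zero, and $K_{r+1}=K_r\cap\Lambda_r^\perp$. For every
$\lambda\in\Lambda_r$ and every $s$, we require that
\begin{equation}\label{e:star}
x:Z\to K_r,\quad\lambda\cdot x\le0,\quad d\in D(s,x)
\quad\Longrightarrow\quad\lambda\cdot d\le0.
\end{equation}
We call $K_R$ the \emph{end} of the reduction. The reduction is \emph{strict} if,
for every $r$, every $\lambda\in\Lambda_r$, and every nonempty proper $T\subset S$,
there is $s\notin T$ at which the conclusion of \eqref{e:star} is strict whenever,
in addition, $\lambda\cdot x<0$ on $Y\times T$.
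\end{definition}

Since the vectors in $\Lambda_r$ sum to zero, induction on $r$ gives
\begin{equation}\label{e:inv}
x:Z\to K_r\quad\Longrightarrow\quad D(s,x)\subset K_r .
\end{equation}
By translating $x$, we may also replace both zeros in \eqref{e:star} by any real
number $m$.

\begin{lemma}\label{l:confine}
Let $K$ be the end of a reduction, let $\beta\in(0,1)$, and let $c:S\to K$. Suppose
the sets $W(s)$ are nonempty and bounded, and each element of $W(s)$ belongs to
$c(s)+\beta D(s,x)$ for some $x$ with $x(y,t)\in W(t)$ for all $(y,t)$. Then
$W(s)\subset K$ for all $s$.
\end{lemma}
\begin{proof}
Suppose all the sets $W(s)$ lie in $K_r$. For $\lambda\in\Lambda_r$, let $m$ be the
supremum of $\lambda\cdot w$ over their union. Since $\lambda\cdot c=0$, condition
\eqref{e:star} gives $m\le\beta m$, so $m\le0$. The vectors in $\Lambda_r$ sum to
zero, so the sets lie in $K_{r+1}$.
\end{proof}

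\begin{lemma}\label{l:strict}
Let $K$ be the end of a strict reduction, and put
$\kappa(\lambda):=k(\lambda,K)-\lambda\cdot v^0\ge0$.
\begin{enumerate}
\item[(a)] Every $K$-scheme has the form $(v^0+\gamma,h^0+\eta,x)$ with
$\gamma\in K$ and $\eta:S\to K$, up to a constant in its relative values.
\item[(b)] The same lists form a strict reduction for every other stationary scheme.
\item[(c)] $H(K)=v^0+\{\zeta\in K:\lambda\cdot\zeta\le\kappa(\lambda)
\text{ for all }\lambda\in K\}$.
\item[(d)] If $H(K)$ has an interior point relative to $v^0+K$, then $L^*=K$ and
$Q=H(K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Normalize $\eta(s_0)=0$, and suppose $\eta$ takes values in $K_r$. Then
$\gamma\in K_r$ by \eqref{e:rel} and \eqref{e:inv}. Let $\lambda\in\Lambda_r$, so
that $\lambda\cdot x=0$. At any state $s$ maximizing $\lambda\cdot\eta$,
\[
\gamma\in D(s,\eta+x_s-\eta(s))\quad\text{and}\quad
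\lambda\cdot(\eta+x_s-\eta(s))\le0 .
\]
Hence $\lambda\cdot\gamma\le0$. Summing over $\Lambda_r$ shows that equality holds
for each $\lambda$. If $\lambda\cdot\eta$ were not constant, strictness, applied to
the set $T$ of states that do not maximize it, would give $\lambda\cdot\gamma<0$. So
$\eta$ takes values in $K_{r+1}$, and the claim follows by induction.

(b) By (a), another stationary scheme has the correspondence
$D(s,\eta+x)-\gamma-\eta(s)$, where $\gamma$ and the values of $\eta$ lie in $K$.
These vectors are orthogonal to every $\Lambda_r$.

(c) By (a), $\kappa(\lambda)$ depends only on the projection of $\lambda$ on $K$,
and it vanishes when that projection is zero.

(d) Initial segments of a strict reduction are strict, so (a) and (c) apply to every
$K_r$. Let $\lambda\in\Lambda_r$. The maximizing-state argument in (a) shows that
every $K_r$-scheme with $\lambda\cdot x\le0$ has $\lambda\cdot\gamma\le0$. Hence
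$H(K_r)\subset v^0+K_{r+1}$, and so $\varphi(K_r)\subset K_{r+1}$. Since $\varphi$
is monotone and fixes $L^*$, induction gives $L^*\subset K$. The hypothesis says
that $\varphi(K)=K$, which implies $K\subset L^m$ for all $m$.
\end{proof}

We call an irreducible game \emph{rigid} if it has a strict reduction satisfying the
hypothesis of (d). In a rigid game, $L^*$ is the end of a strict reduction for every
stationary scheme.

The next lemma supplies the weights for one more round when that hypothesis fails.
Let $K$ be the end of a strict reduction. For nonzero $\lambda\in K$ and
$\theta:S\to\R$, define
\[
(\Phi_\lambda\theta)(s):=\sup\{\lambda\cdot d : d\in D(s,x),\ x:Z\to K,\
\lambda\cdot x(y,t)\le\theta(t)\text{ for all }(y,t)\}.
\]
The map $\Phi_\lambda$ is monotone and commutes with the addition of constants, so
it is continuous. It satisfies $\Phi_\lambda0\ge0$. For a constant $C$ independent
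of $\theta$,
\begin{equation}\label{e:phibound}
(\Phi_\lambda\theta)(s)\le C+\max_a\sum_tp(t\mid s,a)\theta(t).
\end{equation}

\begin{lemma}\label{l:weights}
\begin{enumerate}
\item[(a)] If $\Phi_\lambda\theta\ge\theta+c$ for a real number $c$, then
$\kappa(\lambda)\ge c$.
\item[(b)] Suppose $H(K)$ has no interior point relative to $v^0+K$. Then there are
nonzero $\lambda_1,\dots,\lambda_J\in K$, with $J\le n+1$, whose only linear
relation up to scale is $\sum_j\lambda_j=0$. For each $j$, there is a function
$\theta_j$ with $\Phi_{\lambda_j}\theta_j=\theta_j$ and $\min\theta_j=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $c'<c$ and $e:=\lambda/|\lambda|^2$. For each $s$, choose $x'_s:Z\to K$ and
$d_s\in D(s,x'_s)$ with $\lambda\cdot x'_s\le\theta$ and
$\lambda\cdot d_s\ge\theta(s)+c'$. By \eqref{e:inv}, $d_s\in K$. Set
\[
\gamma:=c'e,\qquad\eta:=\theta e,\qquad x_s:=x'_s-\eta+(\gamma+\eta(s)-d_s).
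\]
Then \eqref{e:rel} holds, $x$ takes values in $K$, and $\lambda\cdot x\le0$. Hence
$\kappa(\lambda)\ge c'$.

(b) Let $\lambda\in K$ be a unit vector. Subtracting a small positive multiple of
$\lambda$ from the payoff and all transfers of a $K$-scheme with
$\lambda\cdot x\le0$ gives another $K$-scheme. The new scheme satisfies the
constraint strictly, and hence satisfies it for all nearby weights. Thus $\kappa$ is
lower semicontinuous on the unit sphere of $K$, and its zero set $\Lambda$ on that
sphere is compact.

Suppose $0$ is not in the convex hull of $\Lambda$. Then some $\zeta\in K$ has
$\lambda\cdot\zeta<0$ on $\Lambda$. On the compact set of unit vectors with
$\lambda\cdot\zeta\ge0$, the function $\kappa$ is bounded away from zero. For small
$\tau>0$, the lower semicontinuous function $\kappa(\lambda)-\tau\lambda\cdot\zeta$
is therefore positive on the whole sphere. By Lemma~\ref{l:strict}(c),
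$v^0+\tau\zeta$ is an interior point, a contradiction. So we can choose a minimal
subset of $\Lambda$ whose convex hull contains $0$. It is affinely independent, and
rescaling its elements by positive numbers gives $\lambda_1,\dots,\lambda_J$. Each
has $\kappa(\lambda_j)=0$.

It remains to find the fixed points, for which we use a standard argument on
monotone maps (see Gaubert and Gunawardena, 2004). Fix $j$, write
$\Phi=\Phi_{\lambda_j}$, and let $\theta^m:=\Phi^m0$. This sequence is
nondecreasing. Suppose that $c:=(\min\theta^m)/m>0$ for some $m\ge1$. Put
$\theta:=\max_{0\le l<m}(\theta^l-lc)$. Since $\theta^m-mc\ge0=\theta^0$,
\[
\Phi\theta\ge c+\max_{1\le l\le m}(\theta^l-lc)\ge\theta+c .
\]
This contradicts (a). Hence $\min\theta^m=0$ for all $m$. Since
$\theta^m\le\Phi\theta^m$, inequality \eqref{e:phibound} and Lemma~\ref{l:osc} show
that the sequence is bounded. Its limit is the required $\theta_j$.
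\end{proof}

\section{Appendix: Convergence in regular games}

Fix an irreducible game $(u,p)$ whose payoffs lie in a subspace $M$. For $b\in M^S$,
let $L^*(b)$ and $Q(b)$ refer to the payoffs $u+b$. We call the game
\emph{$M$-regular} if the following conditions hold.
\begin{enumerate}
\item[(R1)] The game $(u+b,p)$ is rigid for all $b$ near $0$.
\item[(R2)] $Q(b)\to Q$ as $b\to0$, and $\dim Q(b)$ is constant near $0$.
\item[(R3)] Every $L^*$-scheme for $u$ is a limit, as $b\to0$, of $L^*(b)$-schemes
for $u+b$.
\end{enumerate}

\begin{lemma}\label{l:hardt}
In the family $(u,p^\varepsilon)$ of Theorem~\ref{t:noise}, with $M=\R^n$, and in
the family $(u+b,p)$ of Theorem~\ref{t:affine}, conditions (R2) and (R3) hold
outside a negligible set of parameters.
\end{lemma}
\begin{proof}
The graph of $Q$ and the graph of the set of $L^*$-schemes are first-order
definable. Apply Hardt's theorem to both, and take a parameter in the interior of
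its piece of each partition. Only a negligible set is excluded. Near this parameter,
the product structure extends each scheme to a continuous selection, which gives
(R3). The sets $Q$ are continuous images of one compact set under a jointly
continuous map, so they vary continuously. They are also homeomorphic convex sets,
so their dimensions agree. This gives (R2).
\end{proof}

\begin{proposition}\label{p:regular}
If the game is $M$-regular, then $E_\delta(s)\to Q$ for every $s$.
\end{proposition}

We prove the proposition in three steps, using the notation of
Lemma~\ref{l:discount}. Since $V_\delta$ takes values in $M$, we have
$b_\delta\in M^S$. Write $L_\delta:=L^*(b_\delta)$ and $Q_\delta:=Q(b_\delta)$. Take
$\delta$ close enough to one that $u+b_\delta$ is rigid, and use
$(v_\delta,h_\delta)$ as its reference scheme. The affine hull of $Q_\delta$ is
$v_\delta+L_\delta$.

By (R2), $Q_\delta\to Q$. Approximating the vertices of a simplex of maximal
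dimension in $Q$ shows that $L_\delta\to L^*$. It also shows that $Q_\delta$
contains a ball in $v_\delta+L_\delta$ whose radius $\rho_0>0$ does not depend on
$\delta$.

\begin{step}
$E_\delta(s)\subset V_\delta(s)+L_\delta$ for every $s$.
\end{step}
\begin{proof}
By \eqref{e:gen}, the sets $W(s):=\delta(E_\delta(s)-V_\delta(s))/(1-\delta)$
satisfy the hypothesis of Lemma~\ref{l:confine} with $\beta=\delta$ and $c=0$.
\end{proof}

If $L^*=\{0\}$, then $E_\delta(s)=\{V_\delta(s)\}$ and $Q_\delta=\{v_\delta\}$, and
the proposition follows. Assume from now on that $L^*\ne\{0\}$.

\begin{step}
Every point of $E_\delta(s)$ is within $O(1-\delta)$ of $Q_\delta$.
\end{step}
\begin{proof}
For a unit vector $\lambda\in L_\delta$, let
$m(s):=\max\{\lambda\cdot(v-V_\delta(s)):v\in E_\delta(s)\}$ and
$\theta:=\delta m/(1-\delta)$. Apply \eqref{e:gen} to a maximizer. By Step 1, the
associated transfers lie in $L_\delta$, so
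\[
(\Phi_\lambda\theta)(s)\ge\frac{m(s)}{1-\delta}=\theta(s)+m(s).
\]
Lemma~\ref{l:weights}(a) and \eqref{e:osc} give
$\kappa(\lambda)\ge\min m\ge\max m-\Delta$, where $\Delta=O(1-\delta)$ does not
depend on $\lambda$.

Thus, for $v\in E_\delta(s)$, the point $v':=v+b_\delta(s)$ lies in
$v_\delta+L_\delta$. It violates each inequality in Lemma~\ref{l:strict}(c) with
$|\lambda|=1$ by at most $\Delta$. Let $o$ be the center of the ball of radius
$\rho_0$. It satisfies each of these inequalities with slack at least $\rho_0$.
Hence $(\rho_0v'+\Delta o)/(\rho_0+\Delta)\in Q_\delta$, and this point is within
$O(1-\delta)$ of $v$.
\end{proof}

\begin{step}
If $P$ is a nonempty compact convex subset of the relative interior of $Q$, then
$\max_{v\in P}\dist(v,E_\delta(s))\to0$.
\end{step}
\begin{proof}
We use blocks of periods, as H\"orner et al.\ (2011) do, and control the distance to
$P$ as in Blackwell (1956).

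Choose $\rho>0$ such that $P+\{\zeta\in L^*:|\zeta|\le3\rho\}\subset Q$. For each
unit vector $\lambda\in L^*$, there is an $L^*$-scheme with
\[
\lambda\cdot v>\max_{v'\in P}\lambda\cdot v'+2\rho
\qquad\text{and}\qquad\lambda\cdot x_s(z)<0\ \text{ for all }s,z.
\]
Here strictness is obtained by subtracting a small multiple of $\lambda$ from $v$
and $x$. These inequalities persist for nearby weights and nearby schemes, and
finitely many such schemes cover the unit sphere of $L^*$.

Let $P_\delta$ be the orthogonal projection of $P-v_\delta$ on $L_\delta$. By (R3),
the convergence $L_\delta\to L^*$, and Lemma~\ref{l:strict}(a), there is a constant
$B$ with the following property. For $\delta$ near one and each unit vector
$\lambda\in L_\delta$, there are $\gamma$, $\eta$, and $x$, with values in
$L_\delta$ and bounded by $B$, such that
\begin{equation}\label{e:uniform}
\gamma+\eta(s)\in D_\delta(s,\eta+x_s)\ \text{ for all }s,\qquad
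\lambda\cdot x\le0,\qquad
\lambda\cdot\gamma\ge\max_{\zeta\in P_\delta}\lambda\cdot\zeta+2\rho .
\end{equation}

Let $W:=\{w\in L_\delta:\dist(w,P_\delta)\le\rho\}$ and $\nu:=(1-\delta)/\delta$.
Fix an integer $\ell$ with $\ell\rho\ge2B+1$. Take $w_0\in W$ and any initial state
$t_0$, and let $\bar w$ be the point of $P_\delta$ nearest to $w_0$. If
$|w_0-\bar w|\ge\rho/2$, put $\lambda:=(w_0-\bar w)/|w_0-\bar w|$. Otherwise, choose
any unit vector $\lambda\in L_\delta$. Select $(\gamma,\eta,x)$ as in
\eqref{e:uniform}. Along any sequence of outcomes $z_{m+1}=(y_{m+1},t_{m+1})$,
define
\[
w_{m+1}:=w_m+\nu\big[w_m-\gamma+\eta(t_{m+1})-\eta(t_m)+x_{t_m}(z_{m+1})\big],
\qquad0\le m<\ell .
\]
As a function of $z_{m+1}$, the vector $w_{m+1}/\nu$ equals $\eta+x_{t_m}$ plus the
constant $w_m/(1-\delta)-\gamma-\eta(t_m)$. By \eqref{e:uniform} and \eqref{e:gen},
$V_\delta+w_{m+1}$ generates $V_\delta(t_m)+w_m$ at $t_m$.

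We claim that $w_\ell\in W$. All $w_m$ lie in $L_\delta$, and $|w_m-w_0|=O(\nu)$,
uniformly over all the choices above. This proves the claim for small $\nu$ when
$|w_0-\bar w|<\rho/2$. In the other case, $\lambda\cdot(w_0-\gamma)\le-\rho$. The
terms in $\eta$ telescope, so
\[
\lambda\cdot(w_\ell-w_0)\le\nu(-\ell\rho+2B)+O(\nu^2)\le-\nu+O(\nu^2).
\]
Therefore, for small $\nu$,
\[
|w_\ell-\bar w|^2
=|w_0-\bar w|^2+2|w_0-\bar w|\,\lambda\cdot(w_\ell-w_0)+O(\nu^2)
\le\rho^2-\rho\nu+O(\nu^2)\le\rho^2 .
\]

Assign to each state $s$ all the points $V_\delta(s)+w_m$ that arise in this way
with $0\le m<\ell$ and $t_m=s$. By the claim, this bounded family is
self-generating. Hence $V_\delta(s)+W\subset E_\delta(s)$. Finally, for $v\in P$,
let $w\in P_\delta$ be the projection of $v-v_\delta$. Then
\[
|V_\delta(s)+w-v|\le|b_\delta(s)|+\dist(v,Q_\delta),
\]
which tends to zero uniformly in $v$.
\end{proof}

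Since $P$ can be chosen arbitrarily close to $Q$, Steps 2 and 3 prove
Proposition~\ref{p:regular}.

\section{Appendix: Proof of Theorem~\ref{t:affine}}\label{a:affine}

By Lemma~\ref{l:hardt} and Proposition~\ref{p:regular}, it suffices to show that
every game with an affinely irreducible kernel is rigid. Fix a stationary scheme.
If $s$ and $\xi$ are as in the definition of affine irreducibility, then
\begin{equation}\label{e:neutral}
D(s,x+\xi e)=D(s,x)+e\qquad\text{for every }x\text{ and every }e\in\R^n,
\end{equation}
because adding $\xi e$ adds $e$ to every entry of the one-shot game.

First, every reduction is strict. Given $\lambda\in\Lambda_r$ and $T$, choose the
corresponding $s$ and $\xi$. Let $x:Z\to K_r$ satisfy $\lambda\cdot x\le0$, with
strict inequality on $Y\times T$. For small $\tau>0$, we still have
$\lambda\cdot(x+\tau\xi\lambda)\le0$. By \eqref{e:star} and \eqref{e:neutral}, every
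$d\in D(s,x)$ satisfies $\lambda\cdot d\le-\tau|\lambda|^2<0$.

Now take a reduction that cannot be extended, and let $K$ be its end. Suppose $H(K)$
has no interior point relative to $v^0+K$. Take $\lambda_j$ and $\theta_j$ from
Lemma~\ref{l:weights}(b). The set $T:=\{t:\theta_j(t)>0\}$ is a proper subset of
$S$. If it is nonempty, choose the corresponding $s\notin T$ and $\xi$. For small
$\tau>0$, the function $x:=\tau\xi\lambda_j$ satisfies $\lambda_j\cdot x\le\theta_j$,
and $\tau\lambda_j\in D(s,x)$ by \eqref{e:neutral}. This gives
\[
0=\theta_j(s)=(\Phi_{\lambda_j}\theta_j)(s)\ge\tau|\lambda_j|^2,
\]
which is impossible. So $\theta_j=0$ for every $j$. The equation
$\Phi_{\lambda_j}0=0$ is condition \eqref{e:star}, and the list
$(\lambda_1,\dots,\lambda_J)$ extends the reduction. This contradiction shows that
the game is rigid. \qed

\section{Appendix: Proof of Theorem~\ref{t:noise}}\label{a:noise}
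\setcounter{step}{0}

Every kernel $p^\varepsilon$ is irreducible. We show that the game is rigid outside
a negligible set of pairs $(\varepsilon,u)$.

\begin{step}
For each stationary scheme, there is a smallest subspace among the ends of its
reductions.
\end{step}
\begin{proof}
It suffices to show that if $K$ and $K'$ are ends, then so is $K\cap K'$. Let
$(K'_r,\Lambda'_r)$ be a reduction ending at $K'$. Continue a reduction ending at
$K$ by using, in turn, the orthogonal projections of the vectors of $\Lambda'_r$ on
$K\cap K'_r$. Discard zero vectors and empty lists. The projected vectors sum to
zero. If $x$ takes values in $K\cap K'_r$, then so does $D(s,x)$, by \eqref{e:inv}.
On that subspace, a vector and its projection define the same linear functional. So
\eqref{e:star} holds, and the next subspace is $K\cap K'_{r+1}$.
\end{proof}

Let $1_t$ be the indicator that the next state is $t$. A stationary scheme with
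smallest end $K$ is \emph{good} if it satisfies two conditions.
\begin{enumerate}
\item[(G1)] $K$ is the end of a strict reduction.
\item[(G2)] There are no states $s,t$, nonzero $\lambda\in K$, and nonempty
relatively open set $O\subset K$ such that $\lambda\cdot d=0$ for all $\zeta\in O$
and all $d\in D(s,\zeta1_t)$.
\end{enumerate}

\begin{step}
If every stationary scheme of an irreducible game is good, the game is rigid.
\end{step}
\begin{proof}
By (G1) and Lemma~\ref{l:strict}(b), all stationary schemes have the same smallest
end $K$. Fix one of them, $(v^0,h^0)$, and suppose that $H(K)$ has no interior point
relative to $v^0+K$. Take $\lambda_j$ and $\theta_j$ from Lemma~\ref{l:weights}(b).
Subtract a constant from $\theta_1$ so that $\Theta:=\sum_j\theta_j$ has minimum
zero, and let $s_1$ be a minimizer. Each $\theta_j$ remains a fixed point. Define
\[
K':=K\cap\{\lambda_1,\dots,\lambda_J\}^\perp,\qquad
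C(t):=\{\zeta\in K:\lambda_j\cdot\zeta\le\theta_j(t)\text{ for all }j\}.
\]
The map $\zeta\mapsto(\lambda_j\cdot\zeta)_j$ sends $K$ onto the vectors whose
coordinates sum to zero. Hence $C(t)$ is a translate of $K'$ when $\Theta(t)=0$, and
it has nonempty interior in $K$ when $\Theta(t)>0$. Each $C(t)$ is invariant under
translation by $K'$.

\emph{A stationary scheme inside these sets.} Choose $c(t)\in C(t)$ for each $t$.
For $\beta\in(1/2,1)$, consider the $\beta$-discounted game with the same kernel and
with stage payoffs
\[
u(s,a)+\sum_tp(t\mid s,a)h^0(t)-v^0-h^0(s)+\frac{1-\beta}{\beta}\,c(s).
\]
Here $p$ denotes the kernel of the game under consideration. Let $\eta_\beta$ be
$\beta$ times the unnormalized payoffs of a stationary equilibrium. Then
\begin{equation}\label{e:beta}
\eta_\beta(s)\in(1-\beta)c(s)+\beta D(s,\eta_\beta).
\end{equation}
The function $(1-\beta)\eta_\beta$ is bounded uniformly in $\beta$. By
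\eqref{e:osc}, so are the differences $\eta_\beta(s)-\eta_\beta(t)$.
Lemma~\ref{l:confine} shows that $\eta_\beta$ takes values in $K$. For each $j$, let
$m:=\max_t(\lambda_j\cdot\eta_\beta(t)-\theta_j(t))$. Equation \eqref{e:beta} and
$\Phi_{\lambda_j}(\theta_j+m)=\theta_j+m$ give $m\le\beta m$. Thus $m\le0$, and
$\eta_\beta(t)\in C(t)$ for all $t$.

Put $\zeta_\beta:=\eta_\beta(s_1)-c(s_1)\in K'$ and
$\eta'_\beta:=\eta_\beta-\zeta_\beta$. Then $\eta'_\beta(t)\in C(t)$, both
$\eta'_\beta$ and $(1-\beta)\zeta_\beta$ are bounded, and \eqref{e:beta} becomes
\[
\beta^{-1}\big[\eta'_\beta(s)+(1-\beta)\zeta_\beta-(1-\beta)c(s)\big]
\in D(s,\eta'_\beta).
\]
Let $\beta\to1$ along a subsequence. We obtain $\gamma\in K'$ and $\eta$, with
$\eta(t)\in C(t)$, such that $\gamma+\eta(s)\in D(s,\eta)$ for all $s$. So
$(v^0+\gamma,h^0+\eta)$ is a stationary scheme.

\emph{The contradiction.} The correspondence of this new scheme is
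$D'(s,x)=D(s,\eta+x)-\gamma-\eta(s)$. The functions
$\theta'_j:=\theta_j-\lambda_j\cdot\eta$ are nonnegative and sum to $\Theta$. Since
$\lambda_j\cdot\gamma=0$, the fixed-point equations imply that
\begin{equation}\label{e:rebased}
x:Z\to K,\quad\lambda_j\cdot x\le\theta'_j,\quad d\in D'(s,x)
\quad\Longrightarrow\quad\lambda_j\cdot d\le\theta'_j(s).
\end{equation}
If $\Theta=0$ everywhere, then every $\theta'_j$ vanishes, and \eqref{e:rebased}
extends a reduction for the new scheme from $K$ to $K'$. This contradicts the
minimality of $K$.

Otherwise, choose $t$ with $\Theta(t)>0$, and let $O$ be the interior of
$C(t)-\eta(t)$ in $K$. For $\zeta\in O$, the function $x=\zeta1_t$ satisfies
$\lambda_j\cdot x\le\theta'_j$ for every $j$. At $s_1$, all the $\theta'_j$ vanish.
So every $d\in D'(s_1,\zeta1_t)$ satisfies $\lambda_j\cdot d\le0$ for all $j$, and
hence $\lambda_j\cdot d=0$. This contradicts (G2) for the new scheme.
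\end{proof}

\begin{step}
Outside a negligible set of pairs $(\varepsilon,u)$, every stationary scheme of
$(u,p^\varepsilon)$ is good.
\end{step}
\begin{proof}
We change coordinates so that the one-shot games stay fixed as $\varepsilon$ varies.
Let $\mathcal G$ be the set of families $g=(G_s,f_s)_{s\in S}$, where
$G_s:A\to\R^n$ is a game and $f_s$ is one of its Nash equilibrium payoff vectors.
Given $(\varepsilon,g)$, define
\[
v^0:=f_{s_0},\qquad h^0(s):=f_s-f_{s_0},\qquad
u(s,a):=G_s(a)-\sum_tp^\varepsilon(t\mid s,a)h^0(t).
\]
Then $(v^0,h^0)$ is a stationary scheme of $(u,p^\varepsilon)$. Every game with a
stationary scheme normalized by $h^0(s_0)=0$ arises in this way.

We have $\dim\mathcal G\le n|S||A|$. Indeed, the mixed profiles with given supports
form a set of some dimension $r$. For each such profile, the indifference conditions
impose $r$ independent linear equations on the game.

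Fix $g$. Let $D_\varepsilon$ and $K_\varepsilon$ be the correspondence and the
smallest end associated with $(\varepsilon,g)$. For $\varepsilon_1<\varepsilon$, put
$\tau:=(1-\varepsilon)/(1-\varepsilon_1)\in(0,1)$. Then
$p^\varepsilon=\tau p^{\varepsilon_1}+(1-\tau)q$, and so
\begin{equation}\label{e:garble}
D_\varepsilon(s,x)=D_{\varepsilon_1}(s,\tau x)+(1-\tau)\sum_zq(z)x(z).
\end{equation}
This is a case of the comparison of monitoring structures by garbling in Kandori
(1992). Since $q$ gives positive probability to every state, \eqref{e:garble} shows
that each reduction at $\varepsilon_1$ is a \emph{strict} reduction at
$\varepsilon$. In particular, $K_\varepsilon\subset K_{\varepsilon_1}$. Thus $(0,1)$
splits into finitely many intervals on which $K_\varepsilon$ is constant. For all
but finitely many $\varepsilon$, there is a rational $\varepsilon_1<\varepsilon$
with $K_{\varepsilon_1}=K_\varepsilon$. At each such $\varepsilon$, condition (G1)
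holds.

For (G2), fix a rational $\varepsilon_1$ and states $s,t$, and write
$K:=K_{\varepsilon_1}$. Choose a semi-algebraic selection
$\sigma(\zeta)\in D_{\varepsilon_1}(s,\zeta1_t)$ for $\zeta\in K$. By \eqref{e:inv},
it maps $K$ into $K$. It is $C^1$ on an open dense subset of $K$, in which we fix a
countable dense set $X$. Suppose that (G2) fails for $s$ and $t$ at some
$\varepsilon>\varepsilon_1$ with $K_\varepsilon=K$. Write
$q_t:=q(Y\times\{t\})>0$. By \eqref{e:garble}, for some nonzero $\lambda\in K$,
\[
\lambda\cdot\big[\sigma(\tau\zeta)+(1-\tau)q_t\,\zeta\big]=0
\]
for all $\zeta$ in a nonempty open subset of $K$. Differentiating shows that
$-(1-\tau)q_t/\tau$ is an eigenvalue of the derivative of $\sigma$ at some point of
$X$. There are only countably many such eigenvalues, and each determines at most one
$\varepsilon$.

Hence, for each $g$, the scheme fails to be good for only countably many
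$\varepsilon$. Goodness is a first-order condition, since a reduction has at most
$n$ rounds with at most $n+1$ vectors in each. So the pairs $(\varepsilon,g)$ that
are not good form a semi-algebraic set with finite fibers over $\mathcal G$. Its
dimension is at most $n|S||A|$, and the same bound holds for its image under
$(\varepsilon,g)\mapsto(\varepsilon,u)$. The space of pairs $(\varepsilon,u)$ has
dimension $n|S||A|+1$, so this image is negligible.
\end{proof}

By Steps 2 and 3, the game is rigid outside a closed negligible set, so (R1) holds
outside that set. By Lemma~\ref{l:hardt}, the game is $\R^n$-regular outside a
negligible set. Proposition~\ref{p:regular} now proves Theorem~\ref{t:noise}. \qed

\begin{proof}[Proof of Corollary~\ref{c:generic}]
Kernels without full support form a negligible set. Let $q$ be uniform. The
full-support kernels are covered by the segments joining the constant kernel $q$ to
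the boundary of the set of kernels. We have just shown that, along each segment, the
games that are not $\R^n$-regular form a null set. Regularity is a first-order
condition, so the set of all such games is semi-algebraic. By Fubini's theorem in
polar coordinates around $q$, this set is null and hence negligible. (If $|Z|=1$,
there is only one kernel, and Theorem~\ref{t:noise} applies directly.)
Proposition~\ref{p:regular} completes the proof.
\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Abreu, D., P. K. Dutta, and L. Smith (1994): ``The folk theorem for repeated games:
A NEU condition,'' \emph{Econometrica}, 62, 939--948.

Abreu, D., D. Pearce, and E. Stacchetti (1990): ``Toward a theory of discounted
repeated games with imperfect monitoring,'' \emph{Econometrica}, 58, 1041--1063.

Blackwell, D. (1956): ``An analog of the minimax theorem for vector payoffs,''
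\emph{Pacific Journal of Mathematics}, 6, 1--8.

Blume, L. E., and W. R. Zame (1994): ``The algebraic geometry of perfect and
sequential equilibrium,'' \emph{Econometrica}, 62, 783--794.

Bochnak, J., M. Coste, and M.-F. Roy (1998): \emph{Real Algebraic Geometry}.
Springer.

Borwein, J., and H. Wolkowicz (1981): ``Regularizing the abstract convex program,''
\emph{Journal of Mathematical Analysis and Applications}, 83, 495--530.

Che, Y.-K., J. Kim, F. Kojima, and C. T. Ryan (2024): ```Near' weighted utilitarian
characterizations of Pareto optima,'' \emph{Econometrica}, 92, 141--165.

Dutta, P. K. (1995): ``A folk theorem for stochastic games,'' \emph{Journal of
Economic Theory}, 66, 1--32.

Fink, A. M. (1964): ``Equilibrium in a stochastic $n$-person game,'' \emph{Journal
of Science of the Hiroshima University, Series A-I}, 28, 89--93.

Fudenberg, D., and D. K. Levine (1994): ``Efficiency and observability with long-run
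and short-run players,'' \emph{Journal of Economic Theory}, 62, 103--135.

Fudenberg, D., D. K. Levine, and E. Maskin (1994): ``The folk theorem with imperfect
public information,'' \emph{Econometrica}, 62, 997--1039.

Fudenberg, D., D. K. Levine, and S. Takahashi (2007): ``Perfect public equilibrium
when players are patient,'' \emph{Games and Economic Behavior}, 61, 27--49.

Fudenberg, D., and Y. Yamamoto (2011): ``The folk theorem for irreducible stochastic
games with imperfect public monitoring,'' \emph{Journal of Economic Theory}, 146,
1664--1683.

Gaubert, S., and J. Gunawardena (2004): ``The Perron--Frobenius theorem for
homogeneous, monotone functions,'' \emph{Transactions of the American Mathematical
Society}, 356, 4931--4950.

Hardt, R. M. (1980): ``Semi-algebraic local-triviality in semi-algebraic mappings,''
\emph{American Journal of Mathematics}, 102, 291--302.

H\"orner, J., T. Sugaya, S. Takahashi, and N. Vieille (2011): ``Recursive methods in
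discounted stochastic games: An algorithm for $\delta\to1$ and a folk theorem,''
\emph{Econometrica}, 79, 1277--1318.

Kandori, M. (1992): ``The use of information in repeated games with imperfect
monitoring,'' \emph{Review of Economic Studies}, 59, 581--593.

Lagunoff, R., and A. Matsui (1997): ``Asynchronous choice in repeated coordination
games,'' \emph{Econometrica}, 65, 1467--1477.

Renault, J., and B. Ziliotto (2020): ``Limit equilibrium payoffs in stochastic
games,'' \emph{Mathematics of Operations Research}, 45, 889--895. See also
arXiv:1407.3028.

van den Dries, L. (1998): \emph{Tame Topology and O-minimal Structures}. Cambridge
University Press.

Wen, Q. (1994): ``The `folk theorem' for repeated games with complete information,''
\emph{Econometrica}, 62, 949--954.

\endgroup
\end{document}
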